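\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that positive Lin--Lu--Yau curvature\\ forces maximal edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu and You proved that the edge-connectivity of a connected, locally finite graph with positive Lin--Lu--Yau curvature equals its minimum degree. We prove this in under a page from the definition of curvature. The proof uses one test function and one extremal choice, and treats all shapes of a nontrivial minimum cut alike. Its equality case also gives a short proof of the theorem of Liu and Xia that non-negative curvature suffices for finite graphs, without their classification of the infinite exceptions.
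\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple, connected, locally finite graph, possibly infinite. Write $d(u,v)$ for distance, $d_v$ for degree, and $\delta$ for the minimum degree. A \emph{cut} is a partition of $V$ into two nonempty \emph{sides}. Its \emph{cut edges} are the edges between the sides, and its \emph{size} is their number. The \emph{edge-connectivity} $\lambda$ is the least size of a cut. Cutting off one vertex shows that $\lambda\le\delta$. The one-vertex graph has $\lambda=\delta=0$ by convention, so we assume $|V|\ge2$.

For $0\le p<1$, let $\mu_v^p$ be the probability measure with mass $p$ at $v$ and mass $(1-p)/d_v$ at each neighbour of $v$. Let $W(\mu,\nu)$ be the minimum of $\sum_{u,v}\pi(u,v)d(u,v)$ over all couplings $\pi$ of $\mu$ and $\nu$. The Lin--Lu--Yau curvature \cite{LLY}, a variant of Ollivier's curvature \cite{O}, is
\[
\kappa(x,y)=\lim_{p\to1}\frac1{1-p}\left(1-\frac{W(\mu_x^p,\mu_y^p)}{d(x,y)}\right).
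\]

\begin{theorem}[Chen, Liu and You {\cite[Theorem 1.5]{CLY}}]\label{main}
If $\kappa(x,y)>0$ for every edge $xy$, then $\lambda=\delta$.
\end{theorem}

\paragraph{Previous proofs.}
Theorem~\ref{main} has by far the longest proof in \cite{CLY}. That proof selects a special optimal transport plan, applies the deficiency form of Hall's theorem to two bipartite graphs, and injects the resulting matchings into the cut. Cuts shaped like a star or a double star need further arguments.

The simplest approach we know in the literature is that of Liu and Xia \cite{LX}. They prove that non-negative curvature gives $\lambda\ge\delta-1$, and they classify the graphs with $\lambda=\delta-1$, all of which are infinite. Their bound has three ingredients:
\begin{enumerate}
\item a curvature estimate for cut edges, proved by decomposing an optimal transport plan and using two structural results from \cite{BCLMP};
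\item a combinatorial inequality for the graph formed by the cut edges, valid when that graph is not a star;
\item a second curvature estimate and a separate argument for stars.
\end{enumerate}
Under positive curvature, the first two give Theorem~\ref{main} whenever a minimum cut is not a star. Xia's later extension to hypergraphs \cite{X} also separates stars from other cuts. Zhou and Zhang \cite{ZZ} study a different kind of lower bound on $\lambda$, proportional to the curvature.

\paragraph{What is new.}
We attach a number $H(v)$ to each end $v$ of a cut edge, so that $\kappa(x,y)\le H(x)+H(y)$ on cut edges. The new step is to take the vertex where $H$ is largest, and then test the curvature at \emph{any other} such vertex on the same side. Minimality of the cut guarantees that there is one. This removes the star case and the search for two disjoint cut edges. The proof uses no optimal plans, no matchings and no cited theorem. Section~\ref{proof} contains all of it.

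The later sections are not needed for Theorem~\ref{main}. Section~\ref{more} draws two consequences from the same inequalities: a sharp curvature condition under which every minimum cut isolates a vertex, which we have not seen stated before, and a short proof of the Liu--Xia theorem for finite graphs. The appendix treats the two vertex-connectivity bounds highlighted in \cite{CLY}.

\paragraph{Credit for the ingredients.}
Bounding curvature with a Lipschitz function is standard; see \cite{MW}. Distance functions are used in this way in the star cases of \cite{CLY}, and our four-valued function appears in \cite{ZZ} in the computation of an example. The count behind \eqref{pair} below is a one-sided relative of the count in \cite{LX}. The number $H$ plays the role of a mean curvature, and Theorem~\ref{main} is loosely analogous to Simons' observation \cite{S} that positive Ricci curvature excludes closed two-sided stable minimal hypersurfaces.

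\section{The proof}\label{proof}

Fix a cut. Call a vertex a \emph{boundary} vertex if it lies on a cut edge, and an \emph{interior} vertex otherwise. The neighbours of a boundary vertex $v$ are of three kinds: $c(v)\ge1$ lie across the cut, $b(v)$ are boundary vertices on its own side, and $i(v)$ are interior vertices on its own side. Put
\begin{equation}\label{H}
H(v)=\frac{c(v)-i(v)}{d_v}=\frac{2c(v)+b(v)}{d_v}-1 .
\end{equation}

\begin{lemma}\label{lem}
For every cut and every cut edge $xy$, we have $\kappa(x,y)\le H(x)+H(y)$.
\end{lemma}

\begin{proof}
On the side of $x$, let $f=0$ at interior vertices and $f=1$ at boundary vertices. On the side of $y$, let $f=2$ at boundary vertices and $f=3$ at interior vertices. Then $f$ changes by at most $1$ along each edge, so $d(u,v)\ge f(v)-f(u)$ for all $u,v$. Averaging this over any coupling gives
\[
W(\mu_x^p,\mu_y^p)\ge\sum_v f(v)\mu_y^p(v)-\sum_u f(u)\mu_x^p(u)
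=\bigl(2-(1-p)H(y)\bigr)-\bigl(1+(1-p)H(x)\bigr).
\]
Thus $1-W(\mu_x^p,\mu_y^p)\le(1-p)\bigl(H(x)+H(y)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a cut of size $\lambda$. If one side is a single vertex, then $\lambda\ge\delta$ and we are done. Otherwise, let $x$ maximize $H$ among the finitely many boundary vertices of both sides. By Lemma~\ref{lem}, $H(x)>0$, that is, $c(x)>i(x)$. Moving $x$ to the other side cannot shrink the cut, so $b(x)+i(x)\ge c(x)$. Hence $b(x)>0$, and the side of $x$ has $a\ge2$ boundary vertices.

Let $x'\ne x$ be any one of them. Each of the remaining $a-2$ lies on a cut edge of its own, so $c(x)+c(x')+a-2\le\lambda$. Since $b(x),b(x')\le a-1$ and all degrees are at least $\delta$, formula \eqref{H} gives
\begin{equation}\label{pair}
H(x)+H(x')\le\frac{2c(x)+2c(x')+2(a-1)}{\delta}-2\le\frac{2(\lambda+1-\delta)}{\delta}.
\end{equation}
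Let $y$ be any neighbour of $x'$ across the cut. By Lemma~\ref{lem} and the choice of $x$,
\begin{equation}\label{chain}
\kappa(x',y)\le H(x')+H(y)\le H(x')+H(x)\le\frac{2(\lambda+1-\delta)}{\delta}.
\end{equation}
The left side is positive, so $\lambda>\delta-1$. Therefore $\lambda=\delta$.
\end{proof}

\section{Two consequences of the proof}\label{more}

\begin{corollary}
If $\kappa(x,y)>2/\delta$ for every edge $xy$, then every minimum cut has a side consisting of one vertex.
\end{corollary}

\begin{proof}
For any other minimum cut, \eqref{chain} gives an edge of curvature at most $2/\delta$.
\end{proof}

The strict inequality is needed for every $\delta\ge2$. The Cartesian product $K_n\,\square\,K_2$ has $\delta=n$, and its edges have curvature $1$ or $2/n$ \cite[Example 1 and Theorem 3.1]{LLY}. Its two copies of $K_n$ are the sides of a cut of size $n$, which is minimum by Theorem~\ref{main}.

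The next theorem answered a question in \cite{CLY}. Liu and Xia deduce it from their classification. We obtain it from the equality case of \eqref{chain}, using the classical device of a smallest side (see \cite{M}).

\begin{theorem}[Liu and Xia {\cite[Theorem 1.2]{LX}}]
If $G$ is finite and $\kappa(x,y)\ge0$ for every edge $xy$, then $\lambda=\delta$.
\end{theorem}

\begin{proof}
Suppose $\lambda<\delta$, and choose a minimum cut $(X,Y)$ with $|X|$ as small as possible. Neither side is a single vertex, and
\begin{equation}\label{atom}
\text{more than $\lambda$ edges leave each nonempty proper subset of $X$.}
\end{equation}
Let $A\subseteq X$ and $B\subseteq Y$ be the sets of boundary vertices, and let $M$ be the maximum of $H$ on $A\cup B$.

\medskip\noindent\emph{Step 1: $M>0$.}
For $v\in A$ we have $c(v)+b(v)\le c(v)+|A|-1\le\lambda<d_v$, so $X\setminus A$ is nonempty. Applying \eqref{atom} to this set gives
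\[
\sum_{v\in A}i(v)>\lambda=\sum_{v\in A}c(v).
\]
So $H(v)<0$ for some $v\in A$. By Lemma~\ref{lem}, its neighbours in $B$ have $H>0$.

\medskip\noindent\emph{Step 2: the cut edges form two disjoint stars of equal size.}
Let $x$ be any boundary vertex with $H(x)=M$. Since $M>0$, the argument of Section~\ref{proof} applies. There is another boundary vertex $x'$ on the side of $x$, and \eqref{chain} holds for every such $x'$ and every neighbour $y$ of $x'$ across the cut. Now the left end of \eqref{chain} is non-negative and the right end is non-positive. So equality holds throughout \eqref{pair} and \eqref{chain}. This gives
\[
\delta=\lambda+1,\qquad H(x')=-M,\qquad H(y)=M,
\]
and shows that $x$ and $x'$ have degree $\delta$ and are adjacent to all other boundary vertices of their side. As $H(y)=M$, the same conclusions hold on the other side.

Thus $A$ and $B$ are cliques whose vertices have degree $\delta$. After renaming, there are $x\in A$ and $y\in B$ with $H(x)=H(y)=M$, while $H=-M$ on $A'=A\setminus\{x\}$ and on $B'=B\setminus\{y\}$. By Lemma~\ref{lem}, no edge joins $A'$ to $B'$. So the cut edges join $x$ to all of $B'$, join $y$ to all of $A'$, and possibly join $x$ to $y$. Let $\varepsilon=1$ if $xy\in E$, and $\varepsilon=0$ otherwise. Then
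\[
c(x)=|B'|+\varepsilon,\qquad c(y)=|A'|+\varepsilon,\qquad \delta-1=\lambda=|A'|+|B'|+\varepsilon .
\]
Since $b(x)=|A'|$ and $b(y)=|B'|$, we get $i(x)=i(y)=1$. Now $H(x)=H(y)>0$ gives $|A'|=|B'|=:m$ and $m+\varepsilon\ge2$. Moving $x$ to $Y$ increases the size of the cut by $1-\varepsilon$, so \eqref{atom} forces $\varepsilon=0$. Hence $m\ge2$, $\lambda=2m$ and $\delta=2m+1$.

\medskip\noindent\emph{Step 3: a smaller side.}
Let $w$ be the unique neighbour of $x$ in $X\setminus A$. Consider the cut $(X\setminus\{x\},\,Y\cup\{x\})$, whose boundary sets are $A'\cup\{w\}$ and $\{x,y\}$. Let $H'$ be the function \eqref{H} for this cut. Each $u\in A'$ is adjacent to $x$, to $y$, to $m-1$ vertices of $A'$, and to $m$ vertices of $X\setminus A$. Put $e_u=1$ if $uw\in E$, and $e_u=0$ otherwise. Then
\[
H'(x)=\frac1\delta,\qquad H'(y)=-\frac1\delta,\qquad H'(u)=\frac{2-m+e_u}{\delta}.
\]
Lemma~\ref{lem} for the edge $uy$ gives $m\le1+e_u$. So $m=2$, $\lambda=4$, $\delta=5$, and $w$ is adjacent to both vertices of $A'$. Hence $H'(w)=4/d_w-1$, and Lemma~\ref{lem} for the edge $wx$ gives $d_w\le5$.

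Therefore $K=A\cup\{w\}$ is a clique of four vertices of degree $5$, and exactly eight edges leave it. Four go to $Y$, so the other four go to $X\setminus K$. Thus $X\setminus K$ is nonempty and exactly $4=\lambda$ edges leave it. This contradicts \eqref{atom}.
\end{proof}

\appendix
\section{The vertex-connectivity bounds}

The abstract of \cite{CLY} also highlights two bounds involving the vertex-connectivity $k$, which satisfies $k\le\delta$. For completeness we prove them with three-valued functions. The first argument is essentially the original one. The second replaces K\"onig's theorem and an explicit transport plan by the dual formula for curvature.

\begin{theorem}[{\cite[Theorem 1.1]{CLY}}]
If $G$ is not complete, then $k\ge\delta\inf_{d(x,y)=2}\kappa(x,y)$.
\end{theorem}

\begin{proof}
Let $S$ be a separating set of size $k$, and let $X$ be a component of $G-S$. By minimality, a vertex of $S$ has neighbours $x\in X$ and $y\notin X\cup S$, and then $d(x,y)=2$. Let $f$ be $0$ on $X$, $1$ on $S$, and $2$ elsewhere. Averaging as in Lemma~\ref{lem} gives $W(\mu_x^p,\mu_y^p)\ge2-2(1-p)k/\delta$. So $\kappa(x,y)\le k/\delta$.
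\end{proof}

\begin{theorem}[{\cite[Theorem 1.7]{CLY}}]
If $G$ has $n$ vertices and $k\ge(n-1)/2$, then every edge $xy$ satisfies $\kappa(x,y)\ge(2k-n+2)/D$, where $D=\max\{d_x,d_y\}$.
\end{theorem}

\begin{proof}
Write $N(v)$ for the set of neighbours of $v$, and put $\Delta f(v)=d_v^{-1}\sum_{u\in N(v)}(f(u)-f(v))$. By \cite[Section 2]{MW}, there is a $1$-Lipschitz function $f\colon V\to\mathbb Z$ with $f(y)-f(x)=1$ and $\kappa(x,y)=\Delta f(x)-\Delta f(y)$.

Since $\delta\ge(n-1)/2$, any two non-adjacent vertices have a common neighbour, so the values of $f$ differ by at most $2$. Replacing $(x,y,f)$ by $(y,x,-f)$ if necessary and adding a constant, we may assume that $f$ takes values in $\{0,1,2\}$, with $f(x)=1$ and $f(y)=2$. Put $L_j=f^{-1}(j)$.

If $L_0\neq\emptyset$, then $L_1$ separates $G$, so $|L_0|+|L_2|\le n-k$ and
\[
\kappa(x,y)\ge1-\frac{|L_0|-1}{d_x}-\frac{|L_2|-1}{d_y}\ge1-\frac{n-k-2}{k}\ge\frac{2k-n+2}{D}.
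\]
If $L_0=\emptyset$, then
\[
\kappa(x,y)=\frac{|N(x)\cap L_2|}{d_x}+\frac{|N(y)\cap L_1|}{d_y}
\ge\frac{2+|N(x)\cap N(y)|}{D}\ge\frac{2k-n+2}{D}.\qedhere
\]
\end{proof}

\end{document}
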